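\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\br}{{\mathbb{R}}}
\newcommand{\bc}{{\mathbb{C}}}
\newcommand{\bz}{{\mathbb{Z}}}
\newcommand{\fe}{{\mathfrak{e}}}
\newcommand{\cu}{{\mathcal{U}}}
\newcommand{\css}{{\mathcal{S}}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\di}{d}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of a Blaschke-type condition]
{A short proof of the Blaschke-type condition for analytic functions
outside a finite-band set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golinskii and Kupin obtained a Blaschke-type condition for the zeros of an
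analytic function in the complement of finitely many intervals. Their proof
transfers a theorem of Borichev--Golinskii--Kupin from the unit disk by
means of uniformization.

We prove the same inequality directly, from the basic properties of
subharmonic functions. A convexity argument reduces it to the mere
convergence of an integral, which is a local question. At infinity the
question is settled by Jensen's formula, and near each interval by an
explicit subharmonic test function.
\end{abstract}

\maketitle

\section*{Introduction}

Fix real numbers $\alpha_1<\beta_1<\dots<\alpha_{n+1}<\beta_{n+1}$, and put
$$
\fe_j=[\alpha_j,\beta_j],\qquad \fe=\bigcup_{j=1}^{n+1}\fe_j,\qquad
e=\bigcup_{j=1}^{n+1}\{\alpha_j,\beta_j\},\qquad
\Omega=\bar\bc\setminus\fe .
$$
We write $\di(\la,X)$ for the distance from $\la$ to a set $X$, and
$x_+=\max\{x,0\}$. The zeros of an analytic function $f$, listed according
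to multiplicity, form the sequence $Z_f$.

The purpose of this note is to give a simple proof of the following theorem
of Golinskii and Kupin \cite[Theorem 0.1]{gk}.

\begin{theorem}\label{main}
Let $p,q,K\ge0$ and $0<\eps<1$. Suppose that $f$ is analytic in $\Omega$,
$|f(\infty)|=1$, and
\begin{equation}\label{growth}
\log|f(\la)|\le\frac{K}{\di^p(\la,\fe)\,\di^q(\la,e)}\,,
\qquad \la\in\bc\setminus\fe.
\end{equation}
Then
\begin{equation}\label{blaschke}
\sum_{\la\in Z_f}\di^{p+1+\eps}(\la,\fe)\,\di^{a}(\la,e)\,(1+|\la|)^{b}
\le C\cdot K,
\end{equation}
where $C=C(\fe,p,q,\eps)$ and
\begin{align*}
a&=\frac{(p+2q-1+\eps)_+-(p+1+\eps)}2\,,\\
b&=(p+q-1+\eps)_+-\frac{(p+2q-1+\eps)_++p+1+\eps}2\,.
\end{align*}
\end{theorem}

The exponents enter the proof only through the identities
\begin{equation}\label{expo}
\begin{split}
p+1+\eps+2a&=(p+2q-1+\eps)_+,\\
p+1+\eps+a+b&=(p+q-1+\eps)_+.
\end{split}
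\end{equation}
The first is used near the bands, the second at infinity. For $p+q\ge1$ we
have $a=q-1$ and $b=-1$, and the inequality becomes shorter.

\begin{corollary}[\cite{gk}]\label{cor}
If $p+q\ge1$ in Theorem \ref{main}, then
$$
\sum_{\la\in Z_f}\frac{\di^{p+1+\eps}(\la,\fe)\,\di^{q-1}(\la,e)}{1+|\la|}
\le C\cdot K.
$$
\end{corollary}

The motivation comes from perturbation theory. Let $A_0$ be a bounded
selfadjoint operator on a separable Hilbert space with spectrum $\fe$. Let
$\css_p$ be the Schatten class, and let $\sigma_d(A)$ be the discrete
spectrum of $A$, counted with algebraic multiplicity.

\begin{theorem}[\cite{gk}]\label{oper}
Let $A=A_0+B$ with $B\in\css_p$, $p\ge1$. Then for $0<\eps<1$
$$
\sum_{\la\in\sigma_d(A)}
\frac{\di^{p+1+\eps}(\la,\fe)}{\di(\la,e)\,(1+|\la|)}
\le C(\fe,p,\eps)\,\|B\|_{\css_p}^p.
$$
\end{theorem}

The proof of Theorem \ref{main} in \cite{gk} starts from the theorem of
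Borichev--Golinskii--Kupin \cite{bgk} on the disk, in the form given by
Hansmann--Katriel \cite{hk}. That theorem is localized to circular polygons
and carried over to $\Omega$ by the universal covering map, with the help of
its Fuchsian group and of distortion estimates. Christiansen--Zinchenko
\cite{cz} rely on the same reduction for an extension of Theorem \ref{main}.
Favorov--Golinskii \cite{fg} avoid uniformization by estimating Green's
functions, for much more general compact sets, but their majorants and
weights do not take the endpoints into account. None of these results is used
below.

The closest in method is the work of Amar \cite{am}, who reproved the disk
theorem by applying Green's formula to the weights
$(1-|z|^2)^{p+1}|R(sz)|^2$, with $R$ a product of powers of linear factors.
The Laplacians of these weights contain terms of both signs, so several
integrals of $\log^-|f|$ have to be estimated and absorbed. Subharmonic test
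functions have been used systematically by Khabibullin and his coauthors,
see \cite{kt} and, for test functions in product form, \cite{kk}. We take
Green's formula and the idea of a subharmonic test function from these
sources. Two observations make the present proof short. In elliptic
coordinates around a band, the weight in \eqref{blaschke} is comparable to a
product whose Laplacian is a sum of three nonnegative terms. And once the
problem is posed for subharmonic functions, finiteness implies a uniform
bound, so each band can be treated with no regard to the others or to the
normalization at infinity.

\smallskip
In what follows $C$ is a positive constant that may change from line to
line, $X\asymp Y$ means $C^{-1}Y\le X\le CY$, and $m$ is the area measure.
Subharmonic functions on a domain are assumed not to be identically
$-\infty$. We need only these textbook facts, see \cite[Chapters 2--4]{ra}.
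\begin{itemize}
\item[(a)] A subharmonic function $u$ is locally integrable. Its Riesz
measure $\mu_u=\frac1{2\pi}\Delta u$ is positive and finite on compact sets,
and $2\pi\int\psi\,d\mu_u=\int u\,\Delta\psi\,dm$ for compactly supported
$\psi\in C^2$. This measure is additive in $u$ and conformally invariant.
For $u=\log|f|$ it is the counting measure of $Z_f$.
\item[(b)] The limit of a decreasing sequence of subharmonic functions on a
domain is subharmonic or identically $-\infty$.
\item[(c)] (Jensen's formula.) If $u$ is subharmonic near the disk
$|w|\le\rho$ and $u(0)=0$, then
$\int_{|w|<\rho}\log(\rho/|w|)\,d\mu_u
=\frac1{2\pi}\int_0^{2\pi}u(\rho e^{i\theta})\,d\theta$.
\end{itemize}

\section{Local Blaschke-type condition on a cylinder}\label{s1}

For $0<h\le1$ consider the cylinder
$$
\Pi=\{z=x+iy:\ x\in\br/2\pi\bz,\ 0<y<h\}.
$$
Since $|\sin z|^2=\sin^2x+\sinh^2y$ and $|\cos z|^2=\cos^2x+\sinh^2y$, the
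function $|\sin z|$ increases with $y$, and on $\Pi$
\begin{equation}\label{sin}
\max\{|\sin x|,\,y\}\le|\sin z|\le2,\qquad |\cos z|\le2.
\end{equation}

Let $v$ be a subharmonic function on $\Pi$ such that, for some $p,r\ge0$ and
$K>0$,
\begin{equation}\label{locgrowth}
v(z)\le\frac{K}{y^p\,|\sin z|^r}\,,\qquad z\in\Pi.
\end{equation}
Fix $0<\eps<1$ and put
$$
\gamma=p+1+\eps,\qquad \tau=(r-1+\eps)_+,\qquad S(z)=|\sin z|^\tau .
$$
We shall show that $y^\gamma S$ is $\mu_v$-integrable near the circle $y=0$.

The function $\log|\sin z|$ is harmonic on $\Pi$, and its gradient has length
$|\cot z|\le2/y$. Hence
\begin{equation}\label{S}
0\le\partial_yS\le\frac{2\tau}{y}\,S,\qquad
0\le\Delta S=\tau^2|\cot z|^2S\le\frac{4\tau^2}{y^2}\,S.
\end{equation}
Next we replace $y^\gamma$ by a convex function that vanishes near $0$. For
$t>0$ define $\vp_t\in C^2(0,\infty)$ by
$$
\vp_t=0\ \text{ on }(0,t],\qquad \vp_t''(y)=(y-t)_+\,y^{\gamma-3}.
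$$
As $t\downarrow0$, the function $\vp_t''$ increases to $y^{\gamma-2}$. Since
$\gamma>1$, integration gives
\begin{equation}\label{phi}
0\le\vp_t^{(k)}(y)\le Cy^{\gamma-k}\quad(k=0,1,2),\qquad
\vp_t(y)\uparrow\frac{y^\gamma}{\gamma(\gamma-1)}\,.
\end{equation}
Here and in the rest of the section $C$ does not depend on $t$.

Our test function is $V_t(z)=\vp_t(y)S(z)$. By \eqref{S} and \eqref{phi},
each term of
$$
\Delta V_t=\vp_t''\,S+2\vp_t'\,\partial_yS+\vp_t\,\Delta S
$$
lies between $0$ and $Cy^{\gamma-2}S$. In particular $\Delta V_t\ge0$, so we
may multiply \eqref{locgrowth} by it. Using $\tau-r\ge\eps-1$ and
\eqref{sin}, we get
\begin{equation}\label{key}
v\,\Delta V_t\le CK\,y^{\eps-1}|\sin z|^{\tau-r}
\le CK\,y^{\eps-1}|\sin x|^{\eps-1}.
\end{equation}
The right-hand side is integrable over $\Pi$.

Take a smooth function $\chi(y)\ge0$ equal to $1$ for $y\le h/2$ and to $0$
for $y\ge3h/4$. Then $\chi V_t$ is a compactly supported $C^2$ function on
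$\Pi$. On the compact set $L=\{h/2\le y\le3h/4\}$ its Laplacian is bounded
uniformly in $t$, by \eqref{phi}. So (a) and \eqref{key} yield
\begin{align*}
2\pi\int_{y<h/2}V_t\,d\mu_v&\le\int_\Pi v\,\Delta(\chi V_t)\,dm\\
&\le CK\int_\Pi y^{\eps-1}|\sin x|^{\eps-1}\,dm+C\int_L|v|\,dm.
\end{align*}
The last expression is finite and independent of $t$. Letting
$t\downarrow0$ and using monotone convergence, we arrive at the following
result.

\begin{theorem}\label{local}
If a subharmonic function $v$ on $\Pi$ satisfies \eqref{locgrowth}, then for
$0<\eps<1$
$$
\int_{y<h/2}y^{p+1+\eps}\,|\sin z|^{(r-1+\eps)_+}\,d\mu_v<\infty.
$$
\end{theorem}

\section{Elliptic coordinates, convex combinations, and the main theorem}
\label{s2}

We need two short lemmas. The first is the familiar distortion estimate for
the Joukowski map (cf.\ \cite{bgk,hk}), written in elliptic coordinates.

\begin{lemma}\label{dist}
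For $z\in\Pi$ and $\zeta=\cos z$,
$$
\di(\zeta,\{-1,1\})\asymp|\sin z|^2,\qquad
\di(\zeta,[-1,1])\asymp y\,|\sin z|.
$$
\end{lemma}

\begin{proof}
We have $|\zeta-1|\,|\zeta+1|=|\sin z|^2$, and the larger of the two factors
lies between $1$ and $3$. This is the first relation.

Let $\delta=\di(\zeta,[-1,1])$. Then
$$
\delta\le|\cos z-\cos x|\le\int_0^y|\sin(x+is)|\,ds\le y\,|\sin z|.
$$
On the other hand, $\delta\ge|\operatorname{Im}\zeta|=|\sin x|\sinh y$. Also
$2\cosh y=|\zeta-1|+|\zeta+1|\le2+2\delta$ by the triangle inequality, so
$\delta\ge\cosh y-1\ge\frac13\sinh^2y$. Thus
$4\delta\ge(|\sin x|+\sinh y)\sinh y\ge y\,|\sin z|$.
\end{proof}

Denote the majorant and the weight of Theorem \ref{main} by
$$
M(\la)=\frac1{\di^p(\la,\fe)\,\di^q(\la,e)}\,,\qquad
W(\la)=\di^{p+1+\eps}(\la,\fe)\,\di^{a}(\la,e)\,(1+|\la|)^{b}.
$$
Let $\cu$ be the class of subharmonic functions $u$ on $\Omega$ with
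$u(\infty)=0$ and $u\le M$ on $\bc\setminus\fe$, and put
$$
I(u)=\int_{\bc\setminus\fe}W\,d\mu_u.
$$
The second lemma is an instance of the standard summation argument which
shows that a positive functional on a Banach lattice is bounded.

\begin{lemma}\label{unif}
If $I(u)<\infty$ for every $u\in\cu$, then $\sup_{u\in\cu}I(u)<\infty$.
\end{lemma}

\begin{proof}
Otherwise there are $u_k\in\cu$ with $I(u_k)\ge4^k$, $k\ge1$. Put
$u=\sum_k2^{-k}u_k$. On a relatively compact subdomain of $\Omega$ containing
$\infty$, all $u_k$ are bounded above by one constant $c$, so the partial
sums of $\sum_k2^{-k}(u_k-c)$ decrease. Since $u(\infty)=0$, it follows from
(b) that $u$ is subharmonic on $\Omega$, and so $u\in\cu$. For the same
reason the series remains subharmonic when its $k$-th term is deleted.
Therefore $\mu_u\ge2^{-k}\mu_{u_k}$, and $I(u)\ge2^k$ for every $k$, a
contradiction.
\end{proof}

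\begin{proof}[Proof of Theorem \ref{main}]
We may assume $K>0$, the case $K=0$ being a limit. Then $K^{-1}\log|f|$
belongs to $\cu$, and the sum in \eqref{blaschke} equals
$K\cdot I(K^{-1}\log|f|)$. Both $\cu$ and $I$ depend only on
$\fe,p,q,\eps$. By Lemma \ref{unif}, it is enough to prove that
$I(u)<\infty$ for each $u\in\cu$. On compact subsets of $\bc\setminus\fe$ the
weight $W$ is bounded and $\mu_u$ is finite, so only a neighborhood of
infinity and a neighborhood of each band have to be examined.

\smallskip
\emph{Near infinity.} Put $s=p+q$ and $\sigma=(s-1+\eps)_+$. If $R$ is large,
then for $|\la|\ge R$ we have $M(\la)\asymp|\la|^{-s}$ and, by \eqref{expo},
$W(\la)\asymp|\la|^{\sigma}$. Jensen's formula for $u(1/w)$ gives, for
$\rho\ge R$,
$$
\log2\cdot\mu_u\{|\la|\ge2\rho\}
\le\frac1{2\pi}\int_0^{2\pi}u(\rho e^{i\theta})\,d\theta\le C\rho^{-s}.
$$
If $\sigma=0$, this already shows that $W$ is $\mu_u$-integrable over
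$|\la|\ge2R$. Otherwise $\sigma<s$, and summation over dyadic annuli gives
$$
\int_{|\la|\ge2R}W\,d\mu_u\le C\sum_{k\ge1}2^{k(\sigma-s)}<\infty.
$$

\smallskip
\emph{Near the band $\fe_j$.} The function
$$
\la(z)=\frac{\alpha_j+\beta_j}2+\frac{\beta_j-\alpha_j}2\,\cos z
$$
maps $\Pi$ conformally onto $D\setminus\fe_j$, where $D$ is the interior of
an ellipse with foci $\alpha_j$, $\beta_j$. Choose $h$ so small that on $D$
the distance to $\fe_j$ is less than half the length of every gap of $\fe$.
Then $\di(\la,\fe)=\di(\la,\fe_j)$ and
$\di(\la,e)=\di(\la,\{\alpha_j,\beta_j\})$ on $D$. By Lemma \ref{dist} and
\eqref{expo},
$$
M(\la(z))\asymp\frac1{y^{p}\,|\sin z|^{p+2q}}\,,\qquad
W(\la(z))\asymp y^{p+1+\eps}\,|\sin z|^{(p+2q-1+\eps)_+}.
$$
Apply Theorem \ref{local} to $v(z)=u(\la(z))$ with $r=p+2q$. It says that $W$
is $\mu_u$-integrable over the image of $\{0<y<h/2\}$, that is, over the
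interior of a smaller confocal ellipse with $\fe_j$ removed. This finishes
the proof.
\end{proof}

\begin{remark}
As in \cite{gk}, no explicit value of $C$ is obtained. On the other hand,
the argument proves \eqref{blaschke} for the Riesz measures of all functions
in $\cu$. It also covers the extension stated in \cite[Theorem 3.2]{cz},
where the majorant has an additional factor $(1+|\la|)^{-\kappa}$,
$\kappa\ge0$. Only the step at infinity changes: now $s=p+q+\kappa$, and $b$
may be any number for which $p+1+\eps+a+b$ is zero or less than $s$.
\end{remark}

\section{Application to perturbations of finite-band operators}\label{s3}

For completeness we recall how Theorem \ref{oper} is deduced in \cite{gk}.
Let $\lceil p\rceil$ be the least integer not smaller than $p$, and consider
the regularized determinant
$$
g(\la)=\det{}_{\lceil p\rceil}\bigl(I+B(A_0-\la)^{-1}\bigr).
$$
It is analytic in $\Omega$, $g(\infty)=1$, and $Z_g=\sigma_d(A)$ with
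multiplicities; see \cite[Chapter IV]{gokr} and \cite{hk}. For $T\in\css_p$
one has $\log|\det_{\lceil p\rceil}(I+T)|\le C_p\|T\|_{\css_p}^p$
\cite[Lemma XI.9.22]{ds}. As $A_0$ is selfadjoint,
$\|(A_0-\la)^{-1}\|=1/\di(\la,\fe)$, and hence
$$
\log|g(\la)|\le\frac{C_p\,\|B\|^p_{\css_p}}{\di^p(\la,\fe)}\,.
$$
Corollary \ref{cor} with $q=0$ and $K=C_p\|B\|^p_{\css_p}$ now gives Theorem
\ref{oper}. (The arXiv version of \cite{gk} states the bound with the first
power of $\|B\|_{\css_p}$; the argument there gives the $p$-th power, as
here.)

\end{document}
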